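# Nonnegative curvature on spin bundles over ℂP² beyond the Grove–Ziller list

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete metric of nonnegative sectional curvature on the spin rank three vector bundle over ℂP² with $p_1=12$, a case left open by Grove and Ziller. With this addition, their list of principal SO(3)-bundles is complete for metrics with SO(3)- or U(2)-symmetry. The construction also gives invariant nonnegatively curved metrics on infinitely many members of the last undecided family of cohomogeneity one 7-manifolds.

## 1. Introduction

Classes in $H^4(\mathbb{CP}^2;\mathbb Z)$ are identified with integers using the complex orientation.

### Known results

Grove and Ziller [GZ2] proved that a vector bundle over ℂP² has a complete metric with $\sec\ge0$ if $w_2\ne0$, or if its rank is not 3 or 4. Spin bundles of rank 3 are classified by $p_1\in4\mathbb Z$, and their construction covers those with $p_1$ in
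$$\mathcal L=8\mathbb Z\cup\{4r^2:r\in\mathbb Z\}.$$
It covers a spin bundle of rank 4 when both numbers $p_1\pm2e$ lie in $\mathcal L$. Their Theorem C shows that the method goes no further: the SO(3)-action on ℂP² lifts to a spin principal SO(3)-bundle exactly when $p_1\in\mathcal L$.

Later work strengthens the curvature condition on these bundles [BM], allows stabilization [GA], or transfers the list to other bases [Sh]. To my knowledge, no further bundle over ℂP² has been established.

Our second subject is the following family. Let $G=S^3\times S^3$, with diagonal subgroup $\Delta$. For coprime $p,q$, let $M_{p,q}$ be the cohomogeneity one $G$-manifold with trivial principal isotropy group and singular isotropy groups $\{(e^{ip\theta},e^{iq\theta})\}$ and $\Delta$. It is called $E^*_{p,q}$ in [VZ]. Up to automorphisms of $G$ we may assume $p\ge q\ge0$.

By [Ho, GVWZ, VZ], these are the only closed simply connected cohomogeneity one 7-manifolds for which the existence of an invariant metric with $\sec\ge0$ is undecided. The one known case is $M_{1,1}=S^3\times\mathbb{CP}^2$. (A 2008 preprint [Ho′], which I have not been able to check, announced further nonnegatively curved bundles over ℂP². The later papers [Ho, VZ] list this family as open.)

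### New results

**Theorem 1.** *The following spin vector bundles over ℂP² admit complete metrics with $\sec\ge0$, as do their sphere bundles:*

* *the rank 3 bundle with $p_1=12$;*
* *the rank 4 bundles with $(p_1,e)=(12,0)$ and $(6,\pm3)$.*

*In particular this holds for the complex rank 2 bundle with $c_1=0$ and $c_2=-3$.*

Since $12\notin\mathcal L$, none of these is covered by [GZ2]. Theorem 1 comes from the case $(p,q)=(2,1)$ of the next result.

**Theorem 2.** *Let $p\ge q\ge0$ be coprime. Then $M_{p,q}$ has a $G$-invariant metric with $\sec\ge0$ and a nonzero Killing field commuting with $G$ if and only if $q\ge1$ and $p-q\le1$. In particular, $M_{q+1,q}$ has an invariant metric with $\sec\ge0$ for every $q\ge1$.*

Call a metric on a principal bundle over ℂP² *symmetric* if it is invariant under the structure group and under a commuting lift of the standard action of SO(3) or of U(2), or of a finite cover of one of them.

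**Theorem 3.** *A principal SO(3)-bundle over ℂP² has a symmetric metric with $\sec\ge0$ if and only if $w_2\ne0$ or $p_1\in\mathcal L\cup\{12\}$.*

We do not settle the existence question for all spin bundles: Theorem 1 adds finitely many. Theorem 3 shows that any further principal SO(3)-bundle would need a metric without these symmetries.

One singular orbit of $M_{p,q}$ has codimension four, so the gluing of [GZ1] does not apply. We prescribe the inverse of the metric explicitly and estimate the curvature of every plane. We use Cheeger deformations [Ch], and Plücker relations in the spirit of Thorpe [Th]. The obstruction adapts ideas of [GVWZ, VZ].

## 2. A curvature formula

In $\mathfrak g=\operatorname{Im}\mathbb H\oplus\operatorname{Im}\mathbb H$ put
$$e_1=\tfrac12(i,i),\qquad e_2=\tfrac12(i,-i),\qquad (u;v)=\tfrac12\big((u+iv)j,\,(u-iv)j\big)\quad(u,v\in\mathbb C).$$
Thus $\mathfrak g=\mathfrak t\oplus\mathbb C^2$, where $\mathfrak t=\operatorname{span}(e_1,e_2)$. The Lie algebra of $\Delta$ is spanned by $e_1$ and the vectors $(u;0)$.

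Let $Q$ be the bi-invariant metric for which $x_1e_1+x_2e_2+(u;v)$ has squared length $x_1^2+x_2^2+|u|^2+|v|^2$. We use $Q$ to identify vectors with linear functions, and symmetric maps with bilinear forms. With $\langle\,,\rangle$ the real inner product on $\mathbb C$, the brackets are
$$[e_1,(u;v)]=(iu;iv),\qquad [e_2,(u;v)]=(-v;u),$$
$$[(u;v),(\tilde u;\tilde v)]=\big(\langle iu,\tilde u\rangle+\langle iv,\tilde v\rangle\big)e_1+\big(\langle u,\tilde v\rangle-\langle v,\tilde u\rangle\big)e_2 .$$

### General left-invariant families

On any Lie group with a bi-invariant metric $Q$, consider $g=dt^2+g_t$, where $g_t=Q(C(t)^{-1}\cdot,\cdot)$ is left-invariant. For $\xi=Cx+\alpha\partial_t$ and $\eta=Cy+\beta\partial_t$ put
$$\mathcal R=g(R(\xi,\eta)\eta,\xi),\qquad \Gamma(x,y)=\tfrac12([x,Cy]+[y,Cx]),\qquad z=\alpha y-\beta x .$$
Then
$$\mathcal R=\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}+\tfrac12C''(z,z)-\tfrac34\big|[Cx,Cy]+C'z\big|_g^2,\tag{1}$$
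where
$$\begin{aligned}
\mathrm I&=C(\Gamma(x,y),\Gamma(x,y))-C(\Gamma(x,x),\Gamma(y,y)),\\
\mathrm{II}&=\tfrac12Q([Cx,Cy],[x,Cy]+[Cx,y]),\\
\mathrm{III}&=-\tfrac14\big(C'(x,x)C'(y,y)-C'(x,y)^2\big),\\
\mathrm{IV}&=\beta\big(C'(x,\Gamma(x,y))-C'(y,\Gamma(x,x))\big)+\alpha\big(C'(y,\Gamma(x,y))-C'(x,\Gamma(y,y))\big).
\end{aligned}$$

Indeed, an orbit has connection $\nabla_{Cx}Cy=\frac12[Cx,Cy]-C\Gamma(x,y)$ and curvature $\mathrm I+\mathrm{II}-\frac34|[Cx,Cy]|_g^2$, by [Be, 7.30]. Its shape operator sends $Cx$ to $-\frac12C'x$. The Gauss equation contributes III. The Codazzi equation contributes $\mathrm{IV}-\frac32g([Cx,Cy],C'z)$. The Riccati equation contributes
$$g(R(Cz,\partial_t)\partial_t,Cz)=\tfrac12C''(z,z)-\tfrac34|C'z|_g^2.\tag{2}$$

### The ansatz

On $G$ we take
$$C|_{\mathfrak t}=\mathrm{Id}+T(t),\qquad C(u;v)=(au;v),\qquad a=1+b(t),\tag{3}$$
with $T$ a symmetric endomorphism of $\mathfrak t$. These metrics are also invariant under right multiplication by $\exp(\theta e_1)$. Put $\varphi=Te_2$ and $T_{jk}=T(e_j,e_k)$.

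For a linear function $f$ of $(x,\alpha)$, write $\tilde f$ for its value at $(y,\beta)$, and set $f_1\wedge f_2=f_1\tilde f_2-\tilde f_1f_2$. We apply this to the coordinates $u,v$, to $\tau(x,\alpha)=\alpha$, and to elements of $\mathfrak t$. Define the real numbers
$$s=\langle iu,\tilde u\rangle,\qquad s^*=\langle iv,\tilde v\rangle,\qquad n=a^2s+s^*,\qquad d=\langle u,\tilde v\rangle-\langle v,\tilde u\rangle,$$
and the complex numbers
$$A=\tau\wedge u,\quad X=i\,e_1\wedge u,\quad \mu=X-e_2\wedge v,\quad \nu=i\,e_1\wedge v+e_2\wedge u,\quad w=bX-\varphi\wedge v .$$
Let $\zeta$ be the $\mathfrak t$-component of $z$. Note that $[x,y]=(s+s^*)e_1+de_2+(\mu;\nu)$. For $f\in\mathfrak t$, direct expansion gives the Plücker relations
$$\langle A,i\,f\wedge u\rangle=-(\tau\wedge f)s,\qquad \langle A,f\wedge v\rangle-\langle\tau\wedge v,f\wedge u\rangle=(\tau\wedge f)d.\tag{4}$$

**Proposition 4.** *For the metric (3) we have $\mathcal R=\mathcal R_0+\mathcal R_1$, where*
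$$\begin{aligned}
\mathcal R_0={}&n^2-(a+b+bT_{22})\,bns+\big(a^2b^2(1+T_{22})-\tfrac14b'^2\big)s^2\\
&+\big(\tfrac12a(1+a)+\tfrac14b^2(1+T_{22})\big)d^2-Q(\tfrac12b\varphi'+b'\varphi,\zeta)\,d\\
&+\tfrac12T''(\zeta,\zeta)-\tfrac14(\det T')(e_1\wedge e_2)^2-\tfrac34\big|ne_1+ad\,e_2+T'\zeta\big|_g^2,
\end{aligned}\tag{5}$$
$$\begin{aligned}
\mathcal R_1={}&\big(1-\tfrac3{4a}\big)|\mu|^2+\tfrac3{2a}\langle\mu,bw-b'A\rangle+\tfrac{b(a+3)}{4a}|w|^2+\big(\tfrac12b''-\tfrac{3b'^2}{4a}\big)|A|^2\\
&-\tfrac32\big(1+\tfrac1a\big)b'\langle A,w\rangle+\langle A,(b\varphi'-b'\varphi)\wedge v\rangle\\
&+\tfrac14\big|\nu-(2a+1)b\,\varphi\wedge u\big|^2-a^3b\,|\varphi\wedge u|^2-\tfrac14b'\sum_{j,k}T'_{jk}\langle e_j\wedge u,e_k\wedge u\rangle .
\end{aligned}\tag{6}$$

*Proof.* Both sides are rational in $b$, $T$ and their derivatives, so we may assume $T>0$.

Pass to $G\times\mathbb R$, with central unit vector $e_3$. Use the inverse metric obtained from (3) by writing $e_3$ in place of $e_1$ in the tensor $T$. Then $(\gamma,\theta)\mapsto\gamma\exp(\theta e_1)$ is a Riemannian submersion onto our metric.

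Extend $x,y$ by $x_3=x_1$ and $y_3=y_1$. The fields $\xi,\eta$ are then horizontal, and their bracket is $[Cx,Cy]+C'z$. By O'Neill's formula we may compute (1) upstairs, provided that we replace this bracket by its projection.

Write $Y=e_2\wedge u$ and $F=\varphi\wedge u$. Modulo $e_3$ we have
$$Cx=x+\varphi(x)e_2+(bu;0),\qquad C'x=\varphi'(x)e_2+(b'u;0).$$
Hence
$$\begin{aligned}
\Gamma(x,x)&=-b\langle u,v\rangle e_2+\big(bx_1iu+\varphi(x)v\,;\ (bx_2-\varphi(x))u\big),\\
[Cx,Cy]&=ne_1+ad\,e_2+(\mu+w\,;\ \nu+bY+aF),\\
[x,Cy]+[Cx,y]&=2(n-abs)e_1+(1+a)d\,e_2+(2\mu+w\,;\ 2\nu+bY+F).
\end{aligned}$$
The last two lines give II. The projected bracket is
$$ne_1+ad\,e_2+T'\zeta+(\mu+w+b'A\,;\ \nu+bY+aF).$$

To compute I, note that a component $f_1g_1+f_2g_2$ of $\Gamma(x,x)$, with $f_j$ real and $g_j$ complex valued, contributes its weight in $C$ times
$$\tfrac14|f_1\wedge g_1-f_2\wedge g_2|^2+\langle f_1\wedge g_2,f_2\wedge g_1\rangle .$$
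For the $e_2$-component use $\langle u,\tilde v\rangle\langle\tilde u,v\rangle-\langle u,v\rangle\langle\tilde u,\tilde v\rangle=-ss^*$. This gives
$$\mathrm I=(1+T_{22})b^2\big(\tfrac14d^2-ss^*\big)+\tfrac a4|w|^2+\tfrac14|bY-F|^2-ab\langle\nu-Y,F\rangle .$$
Lagrange's identity gives
$$\mathrm{III}=-\tfrac14\Big(b'^2s^2+b'\sum T'_{jk}\langle e_j\wedge u,e_k\wedge u\rangle+(\det T')(e_1\wedge e_2)^2\Big).$$

In IV, a real component $l$ of $C'x$ paired with a monomial $f_1f_2$ of $\Gamma(x,x)$ contributes $-\frac12[(\tau\wedge f_1)(l\wedge f_2)+(\tau\wedge f_2)(l\wedge f_1)]$. Using (4),
$$\begin{aligned}
\mathrm{IV}&=\tfrac b2\big(\langle A,\varphi'\wedge v\rangle+\langle\tau\wedge v,\varphi'\wedge u\rangle\big)-\tfrac32bb'\langle A,X\rangle-\tfrac{b'}2\big((\tau\wedge\varphi)d-\langle\tau\wedge v,F\rangle\big)\\
&=\langle A,(b\varphi'-b'\varphi)\wedge v\rangle-\tfrac32b'\langle A,w\rangle-Q(\tfrac12b\varphi'+b'\varphi,\zeta)\,d .
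\end{aligned}$$
Finally, $C''(z,z)=T''(\zeta,\zeta)+b''|A|^2$.

Add these terms and substitute $s^*=n-a^2s$. All terms containing $Y$ cancel. The terms in $\nu$ and $F$ sum to
$$\tfrac14|\nu|^2-b(a+\tfrac12)\langle\nu,F\rangle-\tfrac14b(3a+1)|F|^2=\tfrac14|\nu-(2a+1)bF|^2-a^3b|F|^2 .$$
The remaining terms are as displayed in (5) and (6). ∎

## 3. The metrics

Let $p=q+1$ with $q\ge1$. Put
$$\ell=p+q\ge3,\qquad N=\ell^2-1,\qquad K=(pi,qi)=\ell e_1+e_2 .$$
We choose three smooth functions $B,H,D$ of $r\in(0,3)$. Primes on $B,H,D,J,\psi$ denote $d/dr$.

**The function $B$.** Choose $B$ with $B''>0$, with $B=r^2$ on $(0,1]$, and with $B=4(3-r)^{-2}$ on $[2,3)$. This is possible because $B'(1)=2<B(2)-B(1)=3<8=B'(2)$.

**The function $H$.** Put $H=r^{-2}e^{-\psi}$ on $(0,1)$, where $\psi=r^2/(1-r^2)$, and put $H=0$ on $[1,3)$. Define
$$J=B+NH,\qquad S=-\tfrac14B'H'-BH^2 .$$
On $(0,1)$ we have
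$$\frac{H'}H=-\frac2r-\psi',\qquad \frac{H''}H=\frac6{r^2}+\frac{6-4r^2}{(1-r^2)^2}+\frac{4r^6}{(1-r^2)^4},\qquad S=H\big(1-e^{-\psi}+\tfrac12r\psi'\big).$$
Consequently
$$H'\le0,\qquad H'^2\ge4H^3,\qquad BH\le\min(1,S),\qquad \lim_{r\to0}S=2 .\tag{7}$$
Moreover, for each fixed $r_0>0$,
$$H^2+H'^2=O(\min(S,H''))\quad\text{on }[r_0,2].\tag{8}$$

**The function $D$.** On $(0,1]$ the function $J$ has a positive lower bound, and $H\le J/N$. So by (7) there is a constant $\Lambda$ such that, for all $x,z\in\mathbb C$,
$$r^2|x|^2\le 2J^{-2}\big(B|Jx-\ell Hz|^2+\ell^2BH^2|z|^2\big)\le\Lambda\big(B|Jx-\ell Hz|^2+S|z|^2\big).$$
Fix a small $\kappa\in(0,1/(2\Lambda))$. Choose $D$ with $D''>0$ and
$$D'=2\kappa r\ \text{ on }(0,1],\qquad B'D'<4B^3\ \text{ on }[1,2],\qquad D=B\ \text{ on }[2,3).$$
At $r=2$ the middle condition reads $64<256$, so it suffices to keep $D'$ small until $r$ is close to 2.

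With these choices, for each $r_0>0$ there is $c>0$ such that
$$B|Jx-\ell Hz|^2+S|z|^2-\tfrac14B'D'|x|^2\ \ge\ c\,(|x|^2+S|z|^2)\quad\text{on }[r_0,2].\tag{9}$$

**The metric.** For small $\varepsilon>0$, put $r=\varepsilon t$ with $0<t<3/\varepsilon$. Use (3) with
$$b=\varepsilon^2B(r),\qquad T=h\,K\otimes K+\delta\,e_1\otimes e_1,\qquad h=\varepsilon^2H(r),\qquad \delta=\ell^2+\varepsilon^2D(r).\tag{10}$$

**Lemma 5.** *This metric extends smoothly to $M_{p,q}$, and it has $\sec\ge0$ where $r\ge2$.*

*Proof.* For $r\ge2$ put $\rho=3/\varepsilon-t$. Then $h=0$, $b=4/\rho^2$ and $\delta=\ell^2+4/\rho^2$. Give $\mathbb H$ the metric of the quotient of flat $\mathbb H\times\mathbb R$ by the action $(x,y)\mapsto(xe^{i\theta/2},y+\theta/\ell)$. It has $\sec\ge0$, and $\Delta$ acts isometrically by left multiplication. The inverse of a quotient metric is the push-forward of the inverse metric. Hence our metric is that of $((G,Q)\times\mathbb H)/\Delta$ at radius $\rho$. It is therefore smooth at $\rho=0$ and nonnegatively curved.

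Near $t=0$, the manifold is the quotient of $G\times\mathbb C$ by $(\gamma,z)\mapsto(\gamma\exp(-\theta K),e^{i\theta}z)$. Write $z=z_1+iz_2=te^{i\vartheta}$, with $t<1/\varepsilon$. On this disc take the smooth metric
$$dt^2+h^{-1}d\vartheta^2=dt^2+t^2e^{\psi(\varepsilon t)}d\vartheta^2 .$$
Orthogonally to the disc, give $G\times\{z\}$ the left-invariant metric with inverse
$$\mathrm{Id}+\delta\,e_1\otimes e_1+\varepsilon^4\sum_{c\in\{1,i\}}(z_1c;z_2c)\otimes(z_1c;z_2c).$$
This is smooth in $z$. It is invariant under the circle action, because
$$\operatorname{Ad}_{\exp\theta K}(u;v)=e^{i\ell\theta}(u\cos\theta-v\sin\theta\,;\ u\sin\theta+v\cos\theta).$$
At $z=t>0$ the quotient map sends $\partial_\vartheta$ to $K$, and $b=\varepsilon^4t^2$. So the quotient metric is (10). ∎

Right multiplication by $\exp(\theta e_1)$ extends smoothly in both models. It supplies the additional Killing field in Theorem 2.

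## 4. The curvature is nonnegative

We show that $\mathcal R\ge0$ on $0<r\le2$ when $\varepsilon$ is small. The constants $c>0$ and those in $O(\cdot)$ do not depend on $\varepsilon$, $r$, $\xi$ or $\eta$. For (10) we have $\varphi=hK$, $T_{22}=h$ and $\det T'=h'\delta'\le0$.

### Step 1: a lower bound for $\mathcal R_0$

Put $\sigma=bs$, $\zeta_1=\tau\wedge e_1$ and $\zeta_K=\tau\wedge K$. We claim that
$$\mathcal R_0\ge c\,\mathcal N_0,\qquad\text{where}\quad \mathcal N_0=n^2+\sigma^2+d^2+\varepsilon^4\zeta_1^2+\varepsilon^4r^2H''\zeta_K^2 .\tag{11}$$

Since $K\otimes K\le2\ell^2e_1\otimes e_1+2e_2\otimes e_2$, for small $\varepsilon$ we have
$$\mathrm{Id}+T\ \ge\ 6\,e_1\otimes e_1+\tfrac78\,e_2\otimes e_2+(h+\tfrac1{16})K\otimes K .$$
By Cauchy–Schwarz it follows that
$$\tfrac34|ne_1+ad\,e_2+T'\zeta|_g^2\le\tfrac18(n+\delta'\zeta_1)^2+\tfrac67a^2d^2+\frac{3h'^2}{4(h+1/16)}\,\zeta_K^2 .$$

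The functions $BH$ and $H-B'^2/(4B^2)$ are bounded on $(0,2]$. Also $(\frac12BH'+B'H)^2=O(r^2H'')$; this is explicit near $0$ and follows from (8) elsewhere. So (5) gives
$$\mathcal R_0\ge\tfrac34n^2-n\sigma+\sigma^2+\tfrac17d^2+\tfrac12\varepsilon^4D''\zeta_1^2+\varepsilon^4W\zeta_K^2-O(\varepsilon)\mathcal N_0,$$
where
$$W=\frac{H''}2-\frac{3H'^2}{4(H+\lambda)},\qquad\lambda=\frac1{16\varepsilon^2}.$$

It remains to show that $W\ge cr^2H''$. Near $r=0$ we have $\frac12H''-\frac{3H'^2}{4H}=H(-3+O(r^2))$. Thus, by (7),
$$W\ge-4H+\frac{3H'^2\lambda}{4H(H+\lambda)}\ge H\big(\tfrac32\min(H,\lambda)-4\big)\ge H\ge cr^2H''$$
on a fixed interval $(0,r_0]$, for all small $\varepsilon$. On $[r_0,2]$, (8) gives $W\ge(\frac12-O(\varepsilon^2))H''$. This proves (11).

### Step 2: rescaling $\mathcal R_1$

Put
$$\hat A=\varepsilon^2A,\quad \hat X=\varepsilon^3X,\quad \hat Z=\varepsilon^3\,iK\wedge u,\quad \hat w=\varepsilon w,\quad \hat\nu=\nu-(2a+1)bh\,K\wedge u .$$
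The definitions of $\mu$ and $\nu$ give $K\wedge v=-NX+i\ell K\wedge u-\mu-i\ell\nu$. Hence
$$\varepsilon^3K\wedge v=\omega-N\hat X,\qquad \hat w=J\hat X-H\omega,\tag{12}$$
where
$$\omega=\ell\big(1-(2a+1)bh\big)\hat Z-\varepsilon^3(\mu+i\ell\hat\nu).$$

Insert this in (6). Using $a=1+\varepsilon^2B$, $B=O(r^2)$, $B'=O(r)$ and $(BH)^2\le S$, we obtain
$$\begin{aligned}
\mathcal R_1\ge{}&\tfrac14|\mu|^2+\tfrac14|\hat\nu|^2+\tfrac12B''|\hat A|^2+B|\hat w|^2+S|\hat Z|^2-\tfrac14B'D'|\hat X|^2\\
&+\big\langle\hat A,\,-3B'\hat w+(BH'-B'H)(\omega-N\hat X)\big\rangle\\
&-O(\varepsilon)\big(|\mu|^2+r^4|\hat w|^2+r^2|\hat A|^2+S|\hat Z|^2\big).
\end{aligned}\tag{13}$$

### Step 3: small $r$

Let
$$\mathcal N_1=|\mu|^2+|\hat\nu|^2+|\hat Z|^2+r^4|\hat w|^2+r^2|\hat A|^2 .$$
By (12), $\hat X=(\hat w+H\omega)/J$ and $\omega-N\hat X=(B\omega-N\hat w)/J$. Here $J=Nr^{-2}(1-r^2+O(r^4))$. Thus $|\omega|^2$ and $|\hat X|^2$ are $O(\mathcal N_1)$, and $B'D'|\hat X|^2=O(r^2)\mathcal N_1$.

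The second line of (13) equals
$$-\Big(2B'+\frac{BJ'}J\Big)\langle\hat A,\hat w\rangle+O(r^3)\langle\hat A,\omega\rangle=-2r\big(1-r^2+O(r^4)\big)\langle\hat A,\hat w\rangle+O(r^2)\mathcal N_1 .$$
For small $r$,
$$|\hat A|^2+r^2|\hat w|^2-2r\big(1-r^2+O(r^4)\big)\langle\hat A,\hat w\rangle\ge\tfrac12r^2\big(|\hat A|^2+r^2|\hat w|^2\big).$$
Since $S\to2$, we conclude that $\mathcal R_1\ge(\frac14-O(r^2)-O(\varepsilon))\mathcal N_1$.

So there is $r_1>0$, independent of $\varepsilon$, such that $\mathcal R_1\ge0$ on $(0,r_1]$ for all small $\varepsilon$. Together with (11), this gives $\mathcal R\ge0$ there.

### Step 4: $r_1\le r\le2$

Let
$$\mathcal N_2=|\mu|^2+|\hat\nu|^2+|\hat A|^2+|\hat X|^2+S|\hat Z|^2 .$$
Substitute $\hat w=J\hat X-H\omega$ in (13). Then $\omega$ occurs only multiplied by $H$ or $H'$. By (8), replacing $\omega$ by $\ell\hat Z$ therefore costs $O(\varepsilon)\mathcal N_2$. The last line of (13) is also $O(\varepsilon)\mathcal N_2$. Now (9) gives
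$$\mathcal R_1\ge(c-O(\varepsilon))\mathcal N_2+f_1\langle\hat A,\hat X\rangle+f_2\langle\hat A,\hat Z\rangle,$$
where $f_1=O(1)$ and $f_2=O(H+|H'|)=O(\sqrt{H''})$.

By the first relation in (4),
$$\langle\hat A,\hat X\rangle=-\varepsilon^3\zeta_1\sigma/B,\qquad\langle\hat A,\hat Z\rangle=-\varepsilon^3\zeta_K\sigma/B .$$
So the terms with $f_1$ and $f_2$ are $O(\varepsilon)\mathcal N_0$. Adding (11), for small $\varepsilon$ we get
$$\mathcal R\ge(c-O(\varepsilon))(\mathcal N_0+\mathcal N_2)\ge0 .$$

By Lemma 5 and continuity, $\sec\ge0$ on all of $M_{q+1,q}$. For $M_{1,1}=G\times_\Delta\mathbb{CP}^2$, take the quotient of the product of $Q$ with the Fubini–Study metric. The centre of U(2) provides the extra Killing field. This proves the existence half of Theorem 2.

## 5. The obstruction

Suppose that $M_{p,q}$ has an invariant metric with $\sec\ge0$ and a nonzero Killing field commuting with $G$.

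### Reduction to the form (3)

Choose a normal geodesic, parametrized on $[0,L]$, with isotropy group $\Delta$ at $L$. The flow of the Killing field preserves the orbits and permutes the normal geodesics. It is therefore right multiplication on $G\times(0,L)$ by a one-parameter group normalizing both singular isotropy groups. After conjugating by an element of $\Delta$, this group is $\exp(\theta e_1)$.

The isotropy circle at $0$ is then generated by
$$K=(p_0i,q_0i)=\ell e_1+me_2,\qquad |p_0|=p,\quad|q_0|=q,\quad \ell=p_0+q_0,\quad m=p_0-q_0 .$$
We may assume $m\ge0$. If $m=0$, then $p=q=1$. So assume $m\ge1$. We must show that $m=1$ and $p_0q_0\ne0$.

The central elements $\exp(\pi K)$ and $(-1,-1)$ reverse the geodesic at $0$ and at $L$. Hence $g_t$ is smooth and even about both endpoints. At $0$ we have $g_t(K,K)=t^2+O(t^4)$ and $g_t(K,\cdot)=O(t^2)$. Block inversion gives
$$C=t^{-2}K\otimes K+(\text{smooth and even}).\tag{14}$$
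Likewise, the pole of $C$ at $L$ is a tensor in the Lie algebra of $\Delta$, and the remainder is smooth and even about $L$.

It follows that for $x=(0;v)$ the function $C(x,x)$ is smooth on $[0,L]$, with zero derivative at both ends. Integrating (2) gives $C'x=0$. (These are the parallel fields of [VZ].) Since $C$ commutes with $\operatorname{ad}e_1$, it preserves $\mathfrak t$ and $\mathbb C^2$, and
$$C(t)(u;v)=C(0)(u;v)+(b(t)u;0)$$
for a real function $b$.

On $\mathbb C^2$, the map $C(0)$ also commutes with $\operatorname{ad}K$. As $m\ne0$, it commutes with all of $\operatorname{ad}\mathfrak t$. So it is a scalar on the root plane of each factor of $G$. A Cheeger deformation by a bi-invariant metric on $G$ adds to $C$ any chosen positive scalars on the two factors. It preserves our hypotheses. After such a deformation and a rescaling, $C(0)=\mathrm{Id}$ on $\mathbb C^2$.

The metric now has the form (3). The function $b$ is smooth and even at $0$, with $b(0)=0$, and $b\to\infty$ at $L$. By (2), $b''\ge0$ and $T''\ge0$.

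### Test planes

Put $f_\pm=e_1\pm e_2$ and $\varphi_\pm=Q(\varphi,f_\pm)$. Write $T_{++},T_{+-},T_{--}$ for the entries of $T$ on $f_\pm$. Take $x$ and $y$ in different factors of $\mathfrak g$:
$$x=x_*f_++(u;-iu),\qquad y=y_*f_-+(\tilde u;i\tilde u).$$
Then $\mu=\nu=d=0$ and $n=(a+1)bs$. Dropping the last term of (5) gives
$$\mathcal R_0\le\big(b^2(a+2+T_{22})-\tfrac14b'^2\big)s^2+\tfrac12T''(\zeta,\zeta)-\tfrac14\big(T'_{++}T'_{--}-T'^{\,2}_{+-}\big)x_*^2y_*^2 .\tag{15}$$
With $U=x_*\tilde u$ and $V=y_*u$, formula (6) becomes
$$\mathcal R_1=\Phi(U,V)+\big(\tfrac12b''-\tfrac{3b'^2}{4a}\big)|A|^2+\langle A,i(E_+U+E_-V)\rangle,\tag{16}$$
where
$$\begin{aligned}
\Phi(U,V)={}&\tfrac{b(a+3)}{4a}\big|(\varphi_+-b)U+(\varphi_-+b)V\big|^2-\tfrac{b(3a+1)}4\big|\varphi_+U-\varphi_-V\big|^2\\
&-\tfrac14b'\big(T'_{++}|U|^2-2T'_{+-}\langle U,V\rangle+T'_{--}|V|^2\big),\\
E_\pm={}&\tfrac32\big(1+\tfrac1a\big)b'(\varphi_\pm\mp b)+b\varphi_\pm'-b'\varphi_\pm .
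\end{aligned}$$

As in [GVWZ], two choices of plane bound the vanishing order of $b$ from opposite sides.

First take $x_*=y_*=\alpha=\beta=0$ and $s=1$. Then
$$b'^2\le4b^2(a+2+T_{22}).$$
Since $b\not\equiv0$, Gronwall's inequality gives $b>0$ on $(0,L)$. By (14), $T_{22}=m^2t^{-2}+O(1)$, so $b'/b\le2m/t+O(t)$. Therefore
$$b=b_0t^{2k}(1+O(t^2)),\qquad b_0>0,\qquad1\le k\le m .$$

Next take $u=\tilde u=1$ and $\alpha=\beta=0$, and let $x_*,y_*\to0$. This shows that $\Phi(U,V)\ge0$ for real $U,V$.

### The case $p_0q_0\ne0$

By (14), $\varphi_+=2mp_0t^{-2}+O(1)$ and $\varphi_-=2mq_0t^{-2}+O(1)$. Hence, as $t\to0$,
$$0\le\Phi\Big(\frac1{4p_0},-\frac1{4q_0}\Big)=bt^{-4}\big(k-m^2+o(1)\big).$$
So $m^2\le k\le m$, and $m=1$.

### The case $p_0q_0=0$ is impossible

After swapping the factors and changing the sign of $K$ if necessary, $K=f_+$ and $k=m=1$. Then $T_{++}-4t^{-2}$, $T_{+-}$ and $T_{--}$ are smooth and even. So are $\varphi_+-2t^{-2}$ and $\varphi_-=\frac12(T_{+-}-T_{--})$.

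Write $\Phi=\Phi_1|U|^2+\Phi_2\langle U,V\rangle+\Phi_3|V|^2$. Expanding,
$$\Phi_1=4b_0t^{-2}+O(1),\qquad\Phi_2=8b_0\varphi_-(0)+O(t^2),\qquad\Phi_3=-\tfrac14b'T'_{--}+O\big(t^4|\varphi_-|+t^6\big).$$
By convexity $T'_{--}\ge0$. Thus $\Phi_2^2\le4\Phi_1\Phi_3=O(t^2)$, which forces $\varphi_-(0)=0$. So $\varphi_-=c_0t^2+O(t^4)$ for some real $c_0$.

Now $\Phi_3\ge0$ gives
$$\Phi_3=O(t^6),\qquad T'_{--}=O(t^5),\qquad T''_{--}=O(t^4).$$
Hence $T'_{+-}=4c_0t+O(t^3)$, and
$$\Phi_2=4b_0(b_0+3c_0)t^2+O(t^4),\qquad E_+=4b_0t^{-1}+O(t),\qquad E_-=6b_0(b_0+c_0)t^3+O(t^5).$$

Choose
$$u=\beta=1,\qquad\alpha=t^{3/2},\qquad\tilde u=\frac{t^{-3/2}}{1+i},\qquad x_*=\tfrac12t^{5/2},\qquad y_*=t^{-5/2}.$$
Then $U=t/(2+2i)$, $V=t^{-5/2}$ and $A=-2iU/t$. In (16) the terms $t^{-2}|U|^2$ cancel, and so do the leading terms containing $c_0$. What remains is
$$\mathcal R_1=O(1)|U|^2+\big(-8b_0^2t^2+O(t^4)\big)\langle U,V\rangle+O(t^6)|V|^2=-2b_0^2t^{1/2}+O(t).$$

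In (15), the coefficient of $s^2$ is $O(t^4)$, while $s^2=O(t^{-3})$. Since $\zeta=t^{-1}f_--\frac12t^{5/2}f_+$, we have $T''(\zeta,\zeta)=O(t)$. The last term is $O(t^2)$. Thus
$$\mathcal R\le-2b_0^2t^{1/2}+O(t)<0$$
for small $t$, a contradiction. This completes the proof of Theorem 2. ∎

## 6. Bundles over ℂP²

The subgroup $S^3\times1$ acts freely on $M_{p,1}$ for every $p\ge0$. The quotient has group diagram $1\subset\{S^1,S^3\}\subset S^3$. It is therefore ℂP² with the linear SU(2)-action that fixes a point [GZ2, §§1–2].

Let $V_p=M_{p,1}\times_{S^3}\mathbb C^2$ be the associated bundle. A maximal circle of SU(2) has three fixed points on ℂP². Their tangent weights are $(1,-1)$, $(1,2)$ and $(-1,-2)$. The isotropy groups of $M_{p,1}$ show that the weights on the corresponding fibres of $V_p$ are $\pm1$, $\pm p$ and $\pm p$. The localization formula [AB] gives
$$c_2(V_p)=\frac{-1}{-1}+\frac{-p^2}2+\frac{-p^2}2=1-p^2,\qquad p_1(\mathfrak{su}(V_p))=-4c_2(V_p)=4(p^2-1).\tag{17}$$

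**Proof of Theorem 1.** Give $M_{2,1}$ the metric of Theorem 2. For each orthogonal representation $E$ of $S^3$, O'Neill's formula gives complete metrics with $\sec\ge0$ on $M_{2,1}\times_{S^3}E$ and on its sphere bundle.

Take $E=\mathbb R^3$, $\mathbb R^3\oplus\mathbb R$ and $\mathbb C^2$. By (17), the first bundle has $p_1=12$ and the second has $(p_1,e)=(12,0)$. The third has $c_1=0$ and $c_2=-3$, so its two orientations give $(p_1,e)=(6,\pm3)$. Together with $w_2=0$, these classes determine the bundles [DW]. ∎

**Proof of Theorem 3.** If $w_2\ne0$ or $p_1\in\mathcal L$, the SO(3)-action lifts by [GZ2, Theorem C], and [GZ1] provides an invariant metric with $\sec\ge0$. For $p_1=12$, take $M_{2,1}/\{(\pm1,1)\}$. The second factor of $G$ and the circle of right multiplications together lift a finite cover of U(2).

Conversely, suppose that a spin bundle has a symmetric metric with $\sec\ge0$. If the symmetry group is SO(3), then $p_1\in\mathcal L$ by [GZ2, Theorem C].

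If it is U(2), pass to the principal $S^3$-bundle that double covers the given bundle. Its metric is invariant under $G=S^3\times\mathrm{SU}(2)$, and the centre of U(2) gives a nonzero Killing field commuting with $G$. By the Principal Bundle Lemma of [GZ2], the singular isotropy groups are the graphs of homomorphisms $\mathrm{SU}(2)\to S^3$ and $S^1\to S^3$.

If the first homomorphism is trivial, the structure group reduces to a circle, and $p_1=4r^2$ for some integer $r$. Otherwise it is an isomorphism, and the total space is $M_{p,1}$ for some $p\ge0$. Theorem 2 forces $p\in\{1,2\}$, so $p_1\in\{0,12\}$ by (17). ∎
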